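\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Div}{\mathrm{div}\,}
\newcommand{\pt}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A short proof of the strong solvability of the Navier-Stokes equations in the weak $L^n$ space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Okabe and Tsutsui constructed global solutions of the Navier-Stokes equations in $L^{n,\infty}(\R^n)$ for small data and small critical forces. Under further assumptions they showed that these solutions satisfy the differential equation in the norm of $L^{n,\infty}(\R^n)$. We give a short, self-contained proof of their theorem, in which one critical estimate makes one Picard sequence converge in three norms. No local existence theory, uniqueness theorem, continuation argument or H\"older estimate of the nonlinear term is needed. The proof also shows that the strong solvability requires neither their assumption on the gradient of the initial data nor their condition (A) on the force.
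\end{abstract}

\noindent\textbf{Key words:} Navier-Stokes equations, strong solution, Lorentz spaces\\
\textbf{MSC(2020):} 35Q30; 76D05

\section{Introduction}

Fix an integer $n\geq 3$. The subject of this note is the Cauchy problem
\begin{equation*}\tag{N-S}
\left\{
\begin{aligned}
&\pt_t u-\Delta u+u\cdot\nabla u+\nabla\pi=f &&\text{in }\R^n\times(0,\infty),\\
&\Div u=0 &&\text{in }\R^n\times(0,\infty),\\
&u(\cdot,0)=a &&\text{in }\R^n,
\end{aligned}\right.
\end{equation*}
for the velocity $u$ and the pressure $\pi$ of an incompressible fluid, with prescribed initial velocity $a$ and force $f$. We ask when
\begin{equation*}\tag{DE}
\frac{du}{dt}-\Delta u+\PP[u\cdot\nabla u]=\PP f,\qquad t>0,
\end{equation*}
holds in the norm topology of $L^{n,\infty}(\R^n)$, where $\PP$ is the Leray projection.

In Sobolev and Lebesgue spaces, the semigroup approach to this question goes back to Fujita and Kato \cite{FK} and Kato \cite{Kato}. Data in $L^{n,\infty}$, on which $e^{t\Delta}$ fails to be strongly continuous at $t=0$, were treated by Kozono and Yamazaki \cite{KY} and Barraza \cite{Barraza}. Meyer \cite{Meyer} and Yamazaki \cite{Yamazaki} found that the quadratic Duhamel term is bounded on $L^\infty(0,\infty;L^{n,\infty})$. This gives small global solutions even for forces which do not decay in time; see also Cannone and Karch \cite{CK}.

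Okabe and Tsutsui studied forces of non-divergence form, first for the time periodic problem \cite{OTper} and then for (N-S) \cite{OT}. The main theorem of the latter paper, \cite[Theorem 2.1]{OT}, provides global weak mild and mild solutions. It also states that they satisfy (DE), provided that $\nabla a$ and $f$ have some subcritical integrability, $\PP f$ is H\"older continuous in time, and
\begin{equation*}\tag{A}
\lim_{\ep\searrow0}\|e^{\ep\Delta}\PP f(t)-\PP f(t)\|_{n,\infty}=0\qquad\text{for a.e. }t.
\end{equation*}
To obtain (DE), they construct a second, local solution with a lower bound for its lifespan, and prove that its nonlinear term is H\"older continuous in time. They then apply a lemma on abstract evolution equations, identify the two solutions by a uniqueness theorem, and repeat this along the time axis \cite[Sections 6.3--6.5 and 7]{OT}.

Our purpose is to prove the whole of \cite[Theorem 2.1]{OT} without these steps. Firstly, the Duhamel operator commutes with spatial derivatives. Hence Meyer's estimate and the Leibniz rule control two derivatives of the quadratic term, with no time regularity beyond continuity. Secondly, we give the $k$-th derivative the weight $\lambda^k$ in the norm. The bilinear bound does not depend on $\lambda\in(0,1]$, so for small $\lambda$ the Picard sequence defining $u$ converges in the stronger norm too. Finally, once $\nabla^2u$ is continuous in $L^{n,\infty}$, the equation itself shows that $\pt_tu$ is.

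The individual tools are known. Lemma \ref{lem:critical} and its proof by splitting the time integral are due in substance to Meyer \cite{Meyer}; see also \cite{Yamazaki}, and \cite{OTper} for the force term. That regularity persists along a Picard sequence is a familiar principle \cite{FLZZ}. It was applied to forced solutions in weak Lebesgue spaces in \cite[Section 4]{CK} and, for the stationary problem, in \cite{BBIS}. The weights $t^{k/2}$ and the splitting at $t/2$ are standard in smoothing estimates; see Giga and Sawada \cite{GS}, and May \cite{May} for unforced solutions in the closure of the Schwartz class in $L^{3,\infty}$. Lemma \ref{lem:stokes} is the classical argument for H\"older continuous forces, which does not require a dense domain (Sinestrari \cite{Sinestrari}, Lunardi \cite[Chapter 4]{Lunardi}). Our contribution is to combine these tools so that the local theory becomes unnecessary. We prove all the lemmas we use.

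Section 2 contains the statement and compares it with \cite{OT}. Section 3 collects the linear estimates. The weak mild and mild solutions are obtained in Section 4, and (DE) in Section 5.

\section{Results}

All function spaces are over $\R^n$, and $BC(I;X)$ consists of the bounded continuous maps from an interval $I$ to $X$. For $1<p<\infty$ we equip $L^{p,\infty}$ with the norm
\[
\|g\|_{p,\infty}=\sup_{0<|E|<\infty}|E|^{\frac1p-1}\int_E|g|\,dx,
\]
which is equivalent to the usual quasi-norm. The subspace of divergence-free fields is $L^{p,\infty}_\sigma=\PP L^{p,\infty}$. To treat all dimensions together, put $\Lambda^1=L^1$ and $\Lambda^p=L^{p,\infty}$ for $p>1$. We always assume
\[
a\in L^{n,\infty}_\sigma,\qquad f\in BC\bigl([0,\infty);\Lambda^{\frac n3}\bigr),
\]
and we write
\[
[f]=\sup_{t>0}\|\PP f(t)\|_{\frac n3,\infty}\quad(n\geq4),\qquad
[f]=\sup_{t>0}\|f(t)\|_{1}\quad(n=3).
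\]
On $L^1$ the projection $\PP$ is defined by its Fourier symbol. H\"older continuity on $[0,\infty)$ means, as in \cite{OT}, H\"older continuity on every $[0,T]$.

\begin{definition}[Weak mild solution]
A weak mild solution is a function $u\in BC((0,\infty);L^{n,\infty}_\sigma)$ such that, for all $t>0$,
\begin{equation*}\tag{IE$^*$}
u(t)=e^{t\Delta}a+\int_0^t\PP e^{(t-s)\Delta}f(s)\,ds
-\int_0^t\PP\nabla\cdot e^{(t-s)\Delta}(u\otimes u)(s)\,ds .
\end{equation*}
\end{definition}

\begin{definition}[Mild solution]\label{def:mild}
A weak mild solution is mild if, for some $q\geq n/2$,
\[
\nabla u\in C\bigl((0,\infty);L^{q,\infty}\bigr),\qquad
\limsup_{t\searrow0}t^{1-\frac n{2q}}\|\nabla u(t)\|_{q,\infty}<\infty,
\]
and the last integral in (IE$^*$) equals $\int_0^te^{(t-s)\Delta}\PP[u\cdot\nabla u](s)\,ds$.
\end{definition}

\begin{definition}[Strong solution]
A strong solution is a function
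\[
u\in BC\bigl((0,\infty);L^{n,\infty}_\sigma\bigr)\cap C^1\bigl((0,\infty);L^{n,\infty}_\sigma\bigr)
\quad\text{with}\quad \Delta u\in C\bigl((0,\infty);L^{n,\infty}\bigr)
\]
which satisfies (DE) in $L^{n,\infty}_\sigma$ and tends to $a$ in the sense of distributions as $t\searrow0$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $n\geq3$.

{\rm(i)} There is $\ep_n>0$ such that, if $\|a\|_{n,\infty}+[f]<\ep_n$, then {\rm(N-S)} has a weak mild solution $u$, and $u(t)\rightharpoonup a$ weakly $*$ in $L^{n,\infty}$ as $t\searrow0$.

{\rm(ii)} Let $\frac n3\leq p<\frac n2$ with $p>1$, and put $\frac1q=\frac1p-\frac1n$, $\frac1r=\frac1p-\frac2n$. There is $\ep_{n,p}\in(0,\ep_n]$ such that, if
\[
\nabla a\in L^{q,\infty},\qquad f\in BC\bigl([0,\infty);L^{p,\infty}\bigr),\qquad
\|a\|_{n,\infty}+[f]<\ep_{n,p},
\]
then the solution $u$ of {\rm(i)} is mild, and
\[
u\in BC\bigl((0,\infty);L^{r,\infty}_\sigma\bigr),\qquad
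\nabla u\in BC\bigl((0,\infty);L^{q,\infty}\bigr).
\]

{\rm(iii)} If $\|a\|_{n,\infty}+[f]<\ep_n$ and $\PP f$ is H\"older continuous on $[0,\infty)$ with values in $L^{n,\infty}_\sigma$, then the solution $u$ of {\rm(i)} is a strong solution.
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains all seven assertions of \cite[Theorem 2.1]{OT}:
\begin{center}
\begin{tabular}{l|cc}
Theorem \ref{thm:main} & \cite{OT}, $n\geq4$ & \cite{OT}, $n=3$\\ \hline
(i) & (i) & (v)\\
(ii) with $p=n/3$ & (ii) & \\
(ii) with $p>n/3$ & (iii) & (vi)\\
(iii) & (iv) & (vii)
\end{tabular}
\end{center}
In the last three rows, \cite{OT} assumes that $\|\nabla a\|_{\frac n2,\infty}+[f]$ is small. This implies our smallness conditions, because $\|a\|_{n,\infty}\leq C\|\nabla a\|_{\frac n2,\infty}$ by \eqref{eq:sobolev} below. The ordering of the thresholds in \cite{OT} is obtained by taking minima.

Part (iii) is stronger than its counterparts, since it uses neither (A) nor the hypotheses of (ii). That (A) is not a necessary condition was observed for stationary solutions in \cite[Remark 2.5]{OT}. The separate local existence and uniqueness theorems of \cite{OT} are neither used nor reproved here.
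\end{remark}

\begin{remark}
In \cite{OT} the $\limsup$ in Definition \ref{def:mild} is printed with the $L^q$ norm. For $p=n/3$ the weak norm is what is proved there, and it has to be the one meant. Indeed, for $n\geq4$ a small multiple $a$ of $|x|^{-2}(-x_2,x_1,0,\dots,0)$ is a stationary solution for the admissible force $-\Delta a+a\cdot\nabla a$, and $\nabla a$ lies in no $L^q$.

For $p>n/3$ both readings follow from Theorem \ref{thm:main}. By interpolation, the hypotheses of \cite{OT} for $p$ imply those for $\tilde p=\frac12(\frac n3+p)$. With the smaller of the two thresholds, $\nabla u$ is bounded and continuous in $L^{\tilde q,\infty}\cap L^{q,\infty}$, where $\frac1{\tilde q}=\frac1{\tilde p}-\frac1n$. This space embeds in $L^m$ for $\tilde q<m<q$.
\end{remark}

\section{Preliminaries}

\subsection{Lorentz spaces}

We take the following textbook facts for granted \cite{BL,Grafakos}. For $1<p<\infty$, the Riesz transforms $R_i=\pt_i(-\Delta)^{-1/2}$, and hence $\PP$, are bounded on $L^{p,\infty}$. This space is the dual of $L^{p',1}$, in which $C_0^\infty$ is dense. H\"older's inequality reads
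\begin{equation}\label{eq:holder}
\|gh\|_{p,\infty}\leq C\|g\|_{p_1,\infty}\|h\|_{p_2,\infty},\qquad \tfrac1p=\tfrac1{p_1}+\tfrac1{p_2}<1 .
\end{equation}
Young's inequality and real interpolation give, for $k\geq0$, $1\leq p\leq m<\infty$ and $m>1$,
\begin{equation}\label{eq:heat}
\|\nabla^ke^{s\Delta}g\|_{m,\infty}\leq Cs^{-\frac k2-\frac n2(\frac1p-\frac1m)}\|g\|_{\Lambda^p},
\end{equation}
and these operators depend continuously on $s>0$ in the operator norm. Spatial derivatives are taken in the sense of distributions. They commute with $\PP$, with $e^{s\Delta}$, and with time integrals which converge in some $L^{m,\infty}$.

\subsection{Critical estimate}

For $j=0,1$ put
\[
\cD_jg(t)=\int_0^t\PP\nabla^je^{s\Delta}g(t-s)\,ds ,
\]
where $\nabla^1$ stands for a first partial derivative of a vector or for the divergence of a tensor.

\begin{lemma}\label{lem:critical}
Let $j\in\{0,1\}$, $1\leq p<q<\infty$ with $\frac1p-\frac1q=\frac{2-j}n$, and $0<T\leq\infty$. If $g\in BC((0,T);\Lambda^p)$, then $\cD_jg\in BC((0,T);L^{q,\infty}_\sigma)$ and
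\begin{equation}\label{eq:critical}
\|\cD_jg(t)\|_{q,\infty}\leq C(n,p)\sup_{0<s<t}\|g(s)\|_{\Lambda^p}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $t$. Let $h(s)$ be the integrand of $\cD_jg(t)$ and $N$ the supremum in \eqref{eq:critical}. By \eqref{eq:heat},
\begin{equation}\label{eq:integrand}
\|h(s)\|_{m,\infty}\leq C_mNs^{-1+\frac n2(\frac1m-\frac1q)},\qquad p<m<\infty .
\end{equation}
In particular, for $p<m<q$ the integral converges absolutely in $L^{m,\infty}$ to a divergence-free field, and
\begin{equation}\label{eq:smalltime}
\|\cD_jg(t)\|_{m,\infty}\leq CNt^{\frac n2(\frac1m-\frac1q)} .
\end{equation}
If $0<|E|<\infty$, then \eqref{eq:integrand} and the definition of the norm give
\[
|E|^{\frac1q-1}\int_E|h(s)|\,dx\leq\frac{C_mN}{s}\Bigl(\frac{s^{n/2}}{|E|}\Bigr)^{\frac1m-\frac1q}.
\]
Use a fixed $m\in(p,q)$ when $s^{n/2}\leq|E|$, and a fixed $m>q$ otherwise. The right-hand side then has integral at most $CN$ over $0<s<\infty$, whatever $|E|$ is. This proves \eqref{eq:critical}.

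For the continuity, fix $\tau\in(0,T)$ and split the integral at $s=\tau$ for $t>\tau$. The part over $(0,\tau)$ is continuous in $t$ by the estimate just proved, since $g$ is uniformly continuous on compact subintervals of $(0,T)$. The part over $(\tau,t)$ is continuous by dominated convergence and \eqref{eq:integrand} with $m=q$.
\end{proof}

The lemma contains the Sobolev inequality that we need: for $v\in L^{n,\infty}_\sigma$,
\begin{equation}\label{eq:sobolev}
\|v\|_{r,\infty}\leq C\|\nabla v\|_{q,\infty},\qquad 1<q<n,\quad \tfrac1r=\tfrac1q-\tfrac1n .
\end{equation}
Indeed, $e^{t\Delta}v-v=\int_0^t\PP\nabla\cdot e^{s\Delta}\nabla v\,ds$ obeys this bound for every $t$. As $t\to\infty$ we have $e^{t\Delta}v\to0$ in $L^{2n,\infty}$, hence in $L^1(E)$ whenever $|E|<\infty$.

\begin{lemma}\label{lem:derivative}
Let $k\in\{0,1,2\}$ and $0<T<\infty$. If $g$ and $t^{k/2}\nabla^kg$ belong to $BC((0,T);L^{\frac n2,\infty})$, then $t^{k/2}\nabla^k\cD_1g\in BC((0,T);L^{n,\infty})$ and
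\[
t^{\frac k2}\|\nabla^k\cD_1g(t)\|_{n,\infty}\leq C(n)\sup_{0<s<t}\Bigl(\|g(s)\|_{\frac n2,\infty}+s^{\frac k2}\|\nabla^kg(s)\|_{\frac n2,\infty}\Bigr).
\]
\end{lemma}

\begin{proof}
For $0<\tau<t<T$ the semigroup law gives
\[
\nabla^k\cD_1g(t)=\nabla^ke^{(t-\tau)\Delta}\cD_1g(\tau)+\cD_1\bigl[\nabla^kg(\tau+\cdot)\bigr](t-\tau).
\]
Apply \eqref{eq:heat} and Lemma \ref{lem:critical} with $(p,q)=(\frac n2,n)$. Keeping $\tau$ fixed gives the continuity on $(\tau,T)$, and taking $\tau=t/2$ gives the bound.
\end{proof}

\subsection{The Stokes equations with a H\"older continuous force}

\begin{lemma}\label{lem:stokes}
Let $g:[0,T]\to L^{n,\infty}$ be H\"older continuous of order $\theta>0$, and let $F(t)=\int_0^te^{s\Delta}g(t-s)\,ds$. Then $\nabla^kF\in BC((0,T);L^{n,\infty})$ for $k=0,1,2$.
\end{lemma}

\begin{proof}
For $k=0,1$ the differentiated integrand is $O(s^{-k/2})$ in $L^{n,\infty}$, and dominated convergence applies. For $k=2$, the identity $\pt_i\pt_je^{s\Delta}=-R_iR_j\pt_se^{s\Delta}$ gives, in the sense of distributions,
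\[
\pt_i\pt_jF(t)=\int_0^t\pt_i\pt_je^{s\Delta}\bigl[g(t-s)-g(t)\bigr]\,ds+R_iR_j\bigl(I-e^{t\Delta}\bigr)g(t).
\]
The integrand is $O(s^{\theta-1})$ in $L^{n,\infty}$, uniformly in $t$. So the integral is bounded and continuous on $(0,T)$, and so is the last term.
\end{proof}

\section{Global mild solution}

Put
\[
u_0(t)=e^{t\Delta}a+\cD_0f(t),\qquad G[v,w]=-\cD_1(v\otimes w),
\]
so that (IE$^*$) reads $u=u_0+G[u,u]$. The whole proof concerns the single sequence
\begin{equation}\label{eq:picard}
u_{\nu+1}=u_0+G[u_\nu,u_\nu],\qquad \nu=0,1,2,\dots .
\end{equation}
We use the contraction principle in the following form.
\begin{itemize}
\item[(P)] \emph{Let $W$ be a Banach space on which $\|G[v,w]\|_W\leq M\|v\|_W\|w\|_W$. If $u_0\in W$ and $4M\|u_0\|_W<1$, then \eqref{eq:picard} converges in $W$ to a solution of $u=u_0+G[u,u]$.}
\end{itemize}
Indeed, $v\mapsto u_0+G[v,v]$ maps the closed ball of radius $2\|u_0\|_W$ into itself with Lipschitz constant $4M\|u_0\|_W$.

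Let $0<\lambda\leq1$ and $0<T<\infty$, and let $p,q$ be as in Theorem \ref{thm:main} (ii). We apply (P) in the three Banach spaces
\begin{align*}
\cX&=BC\bigl((0,\infty);L^{n,\infty}_\sigma\bigr),\\
\cY&=\bigl\{v\in\cX\,;\ \nabla v\in BC\bigl((0,\infty);L^{q,\infty}\bigr)\bigr\},\\
\cZ&=\bigl\{v\in BC\bigl((0,T);L^{n,\infty}_\sigma\bigr)\,;\ t^{\frac k2}\nabla^kv\in BC\bigl((0,T);L^{n,\infty}\bigr),\ k=1,2\bigr\}.
\end{align*}
The space $\cX$ carries the supremum norm, and
\[
\|v\|_\cY=\|v\|_\cX+\lambda\sup_{t>0}\|\nabla v(t)\|_{q,\infty},\qquad
\|v\|_\cZ=\sum_{k=0}^2\lambda^kN_k(v),
\]
where $N_k(v)=\sup_{0<t<T}t^{k/2}\|\nabla^kv(t)\|_{n,\infty}$.

\begin{proposition}\label{prop:bilinear}
The map $G$ is bounded on $\cX$ and on $\cZ$ with a constant $M_n$, and on $\cY$ with a constant $M_{n,p}\geq M_n$. These constants do not depend on $\lambda$ or $T$.
\end{proposition}

\begin{proof}
By \eqref{eq:holder} and Lemma \ref{lem:critical} with exponents $(\frac n2,n)$,
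\[
\|G[v,w]\|_\cX\leq C\|v\|_\cX\|w\|_\cX .
\]
For $v,w\in\cY$, the Leibniz rule and \eqref{eq:holder} give $\nabla(v\otimes w)\in BC((0,\infty);L^{p,\infty})$, because $\frac1n+\frac1q=\frac1p<1$. Since $\nabla G[v,w]=-\cD_1\nabla(v\otimes w)$, Lemma \ref{lem:critical} with exponents $(p,q)$ yields
\[
\sup_t\|\nabla G[v,w]\|_{q,\infty}\leq C\Bigl(\|v\|_\cX\sup_t\|\nabla w\|_{q,\infty}+\|w\|_\cX\sup_t\|\nabla v\|_{q,\infty}\Bigr).
\]
Multiplying by $\lambda$ and adding the bound in $\cX$, we obtain the bound in $\cY$.

For $v,w\in\cZ$ and $k=0,1,2$, the Leibniz rule, \eqref{eq:holder} and Lemma \ref{lem:derivative} give
\[
N_k\bigl(G[v,w]\bigr)\leq CN_0(v)N_0(w)+C\sum_{l=0}^kN_l(v)N_{k-l}(w).
\]
Multiply by $\lambda^k=\lambda^l\lambda^{k-l}\leq1$ and sum over $k$. In all three cases the required continuity in time is part of the lemma applied.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
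Apply \eqref{eq:heat} and Lemma \ref{lem:critical} with $j=0$ and exponents $(\frac n3,n)$, noting that $\cD_0f=\cD_0\PP f$ for $n\geq4$. We find $u_0\in\cX$ and
\[
\|u_0\|_\cX\leq C_0\bigl(\|a\|_{n,\infty}+[f]\bigr),\qquad C_0=C_0(n).
\]
Take $\ep_n=(4C_0M_n)^{-1}$. By (P), the sequence \eqref{eq:picard} converges in $\cX$ to a weak mild solution $u$.

By \eqref{eq:smalltime}, $u(t)-e^{t\Delta}a\to0$ in $L^{m,\infty}$ as $t\searrow0$, for $\frac n2<m<n$. Hence $u(t)\to a$ in the sense of distributions. Since $u$ is bounded in $L^{n,\infty}$ and $C_0^\infty$ is dense in the predual, the convergence is weak $*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
We have $\nabla e^{t\Delta}a=e^{t\Delta}\nabla a$, and $\pt_i\cD_0f$ has the form $\cD_1f$. So $u_0\in\cY$ by \eqref{eq:heat} and Lemma \ref{lem:critical}. Take $\ep_{n,p}=(4C_0M_{n,p})^{-1}$. Then $4M_{n,p}\|u_0\|_\cX<1$, and therefore $4M_{n,p}\|u_0\|_\cY<1$ for small $\lambda$. By (P), the same sequence converges in $\cY$, so $u\in\cY$.

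Applying \eqref{eq:sobolev} to $u(t)$ and to $u(t)-u(t')$ gives $u\in BC((0,\infty);L^{r,\infty}_\sigma)$. Finally, $\nabla\cdot(u\otimes u)=u\cdot\nabla u\in BC((0,\infty);L^{p,\infty})$ and $q\geq\frac n2$, so $u$ is mild.
\end{proof}

\section{Completion of the proof of Theorem \ref{thm:main}}

It remains to prove (iii). Fix $T<\infty$. By \eqref{eq:heat} and Lemma \ref{lem:stokes} with $g=\PP f$, the restriction of $u_0$ to $(0,T)$ belongs to $\cZ$. As $\lambda\searrow0$,
\[
4M_n\|u_0\|_\cZ\to4M_nN_0(u_0)\leq4M_n\|u_0\|_\cX<1 .
\]
So (P) applies in $\cZ$ for small $\lambda$. Since $G[v,w](t)$ depends only on the values of $v$ and $w$ before time $t$, the limit is the restriction of $u$. As $T$ is arbitrary,
\begin{equation}\label{eq:reg}
u,\ \nabla u,\ \nabla^2u\in C\bigl((0,\infty);L^{n,\infty}\bigr).
\end{equation}

On every unit ball $B$ we have $L^{n,\infty}\subset L^m(B)$ and $W^{2,m}(B)\subset L^\infty(B)$ for $\frac n2<m<n$, with constants independent of $B$. Thus \eqref{eq:reg} implies $u\in C((0,\infty);L^\infty)$, and consequently
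\[
H:=\PP f-\PP[u\cdot\nabla u]\in C\bigl((0,\infty);L^{n,\infty}_\sigma\bigr).
\]
For $0<\tau<t$ and every Schwartz field $\varphi$, (IE$^*$) gives
\[
\bigl(u(t),\varphi\bigr)=\bigl(u(\tau),e^{(t-\tau)\Delta}\varphi\bigr)+\int_\tau^t\bigl(H(s),e^{(t-s)\Delta}\varphi\bigr)\,ds .
\]
The map $s\mapsto e^{s\Delta}\varphi$ is smooth from $[0,\infty)$ to the Schwartz space. We may therefore differentiate, obtaining $\frac d{dt}(u,\varphi)=(u,\Delta\varphi)+(H,\varphi)$. Since $\varphi$ is arbitrary,
\[
u(t)-u(\tau)=\int_\tau^t\bigl(\Delta u(s)+H(s)\bigr)\,ds .
\]
The integrand is continuous in the norm of $L^{n,\infty}_\sigma$. Hence $u\in C^1((0,\infty);L^{n,\infty}_\sigma)$ and (DE) holds. The initial condition was verified in (i). \qed

\end{document}
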